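\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathcal C}
\newcommand{\hl}{\widehat\lambda}

\title{Sharp error terms in the product formula for meromorphic maps preserving a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of a compact K\"ahler manifold which preserves a fibration. The product formula of Dinh, Nguy\^en and Truong compares the exponential growth rates on the total space, the base and the fibers. We compare the sequences themselves. The weighted volume of the $n$-th iterated graph of $f$ is the product of the corresponding volumes for the base and the fibers, up to a polynomial factor whose optimal exponent we determine. We also bound the degrees of $f^n$, in every codimension, by means of a convolution of base degrees and relative degrees. This bound is attained. When the maximum in the product formula is reached only once, it gives the exact order of growth.
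\end{abstract}

\noindent{\bf Classification AMS 2020:} 37F80, 32H50 (primary), 14E05, 32J27 (secondary).

\section{Introduction}

Let $(X,\omega_X)$ and $(Y,\omega_Y)$ be compact K\"ahler manifolds of dimensions $k$ and $l$, with $0<l<k$ and $\int_Y\omega_Y^l=1$. Put $m:=k-l$. Throughout the paper, $f:X\to X$, $g:Y\to Y$ and $\pi:X\to Y$ are dominant meromorphic maps with $\pi\circ f=g\circ\pi$. The degrees and the relative degrees of $f^n$ are
$$\lambda_p(f^n):=\int_X(f^n)^*\omega_X^p\wedge\omega_X^{k-p},\qquad
\lambda_q(f^n|\pi):=\int_X(f^n)^*\omega_X^q\wedge\omega_X^{m-q}\wedge\pi^*\omega_Y^l,$$
and $\lambda_j(g^n)$ is defined like $\lambda_p(f^n)$. Integrals are taken over Zariski open sets where the forms are smooth. The $n$-th roots of these sequences converge to the dynamical degrees $d_p(f)$, $d_q(f|\pi)$ and $d_j(g)$, which are log-concave in the index \cite{DN,DS}. Dinh, Nguy\^en and Truong \cite{DNT}, extending the projective case \cite{DN}, proved the {\it product formula}
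\begin{equation}\label{product}
d_p(f)=\max_{0\le j\le l,\ 0\le p-j\le m}d_j(g)\,d_{p-j}(f|\pi).
\end{equation}
It is now known in every characteristic \cite{Dang,Truong} and for twisted rational maps \cite{AX}.

Formula \eqref{product} ignores subexponential factors, and such factors do occur. As Dang points out in \cite{Dang}, the map $(z,w)\mapsto(z,z+w)$ on the square of an elliptic curve has degrees of order $n^2$, while its base and relative degrees are constant. Our aim is to measure this defect.

We write $\lesssim$ and $\asymp$ for inequalities and equivalences up to constants independent of $n$. We set $\hl_p(f^n):=\lambda_p(f^n)/d_p(f)^n$, and likewise for $g$ and $f|\pi$. Hu \cite{Hu}, building on his work with Jiang \cite{HJ}, recently proved that
$$\hl_p(f^n)\lesssim n^{2(p-p_0)(p_1-p)}$$
for $p$ in a maximal interval $[p_0,p_1]$ on which $\log d_p(f)$ is affine. See \cite{HS} for applications to heights. So the defect is at most polynomial. This bound does not take into account the growth on the base and on the fibers. In the example above, multiplied by the identity of another manifold, it gives $n^{2(k-1)}$ instead of $n^2$.

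Call the ratios $d_p(f)/d_{p-1}(f)$, $1\le p\le k$, the {\it multipliers} of $f$, and define those of $g$ and $f|\pi$ in the same way. By log-concavity, \eqref{product} says that the multipliers of $f$ are those of $g$ together with those of $f|\pi$, counted with multiplicity. Given $\rho>0$, let
\begin{itemize}
\item $b$ and $l_\rho$ be the numbers of multipliers of $g$ which are $>\rho$ and $=\rho$;
\item $a$ and $m_\rho$ be the numbers of multipliers of $f|\pi$ which are $>\rho$ and $=\rho$.
\end{itemize}
Consider the volume
$$V_n(f,\rho):=\int_X\Big(\sum_{t=0}^n\rho^{-t}(f^t)^*\omega_X\Big)^k.$$
Define $V_n(g,\rho)$ similarly. Let $V_n(f|\pi,\rho)$ be the integral of the $m$-th power of the same sum over a generic fiber of $\pi$. Up to the factor $k!$, $V_n(f,1)$ is the volume of the iterated graph which Gromov \cite{Gromov} and Dinh--Sibony \cite{DS} use to bound the entropy. The exponential growth rate of $V_n(f,\rho)$ is $\max_p\rho^{-p}d_p(f)$, and likewise for $g$ and $f|\pi$ (see Lemma \ref{basic}). Hence \eqref{product} is equivalent to the equality of the growth rates of $V_n(f,\rho)$ and $V_n(g,\rho)V_n(f|\pi,\rho)$ for all $\rho$. Our first result is the sharp form of this statement.

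\begin{theorem}\label{volume}
For every $\rho>0$ there is a constant $C>0$ such that, for all $n\ge1$,
$$C^{-1}\le\frac{V_n(f,\rho)}{V_n(g,\rho)\,V_n(f|\pi,\rho)}\le C\,n^{2l_\rho m_\rho}.$$
The exponent is optimal for all values of $l,m,l_\rho,m_\rho$. If $m_\rho\ge1$, the factor $n^{2l_\rho m_\rho}$ can be improved to $\big(\sum_{t=0}^n\hl_{a+1}(f^t|\pi)^{1/2}\big)^{2l_\rho}$.
\end{theorem}

So the product formula holds up to a bounded factor unless $\rho$ is a multiplier of both the base and the fibers. The exponent ${\rm plov}(f):=\limsup\log V_n(f,1)/\log n$ was studied for automorphisms of zero entropy in \cite{CPR,LOZ}, and it is additive for products of them \cite{LOZ}. For any meromorphic $f$ with $d_1(f)=1$, the theorem gives the optimal inequality
$${\rm plov}(f)\le{\rm plov}(g)+{\rm plov}(f|\pi)+2lm.$$

We turn to the individual degrees. Fix $1\le p\le k$ and take $\rho:=d_p(f)/d_{p-1}(f)$. The indices $j$ which realize the maximum in \eqref{product} form an interval $J=[j_0,j_1]$. Put $r:=j_1-j_0$. If $r\ge1$, then $l_\rho,m_\rho\ge1$, and we define
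$$G_n:=\Big(\sum_{t=0}^n\hl_{b+1}(g^t)^{1/2}\,\hl_{a+1}(f^{n-t}|\pi)^{1/2}\Big)^2.$$
If $r=0$, put $G_n:=1$.

\begin{theorem}\label{degree}
With this notation,
$$\max_{j\in J}\hl_j(g^n)\hl_{p-j}(f^n|\pi)\ \lesssim\ \hl_p(f^n)\ \lesssim\ G_n^{\,r}\ \hl_{j_0}(g^n)\,\hl_{p-j_1}(f^n|\pi).$$
In particular, if the maximum in \eqref{product} is attained at a single index $j$, then
$$\lambda_p(f^n)\asymp\lambda_j(g^n)\,\lambda_{p-j}(f^n|\pi).$$
\end{theorem}

The upper bound is attained for every $r$, with base and relative degrees of arbitrarily high polynomial growth. For $p=1$ it has a simple form. Following Silverman \cite{Sil}, put $\ell(f):=\limsup\log\hl_1(f^n)/\log n$, and define $\ell(g)$ and $\ell(f|\pi)$ likewise. Hu's theorem gives $\ell(f)\le2(k-1)$.

\begin{corollary}\label{first}
We always have
$$\lambda_1(f^n)^{1/2}\lesssim\sum_{t=0}^n\lambda_1(g^t)^{1/2}\lambda_1(f^{n-t}|\pi)^{1/2}.$$
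If $d_1(g)=d_1(f|\pi)$, we have the optimal bounds $\ell(f)\le\ell(g)+\ell(f|\pi)+2$ and
$$\hl_1(f^n)\lesssim n^{2\min\{l,m\}}\max_{t\le n}\max\big\{\hl_1(g^t),\hl_1(f^t|\pi)\big\}.$$
Moreover, if $\ell(f)$ takes the maximal value $2(k-1)$, then $\ell(g)=2(l-1)$ and $\ell(f|\pi)=2(m-1)$.
\end{corollary}

\begin{corollary}\label{bounded}
If all the sequences $\hl_j(g^n)$ and $\hl_q(f^n|\pi)$ are bounded, then $\lambda_p(f^n)\lesssim n^{2r}d_p(f)^n$. This bound is attained for all $k,l,p$.
\end{corollary}

One question is left open. Theorem \ref{volume} and Corollary \ref{first} give the best exponents depending only on the dimensions, for the volumes and for $\lambda_1$. We do not obtain the corresponding exponent for $\lambda_p$ with $1<p<k$. The expected value is stated at the end of the paper.

The paper is organized as follows. Section \ref{calculus} develops estimates for mixed intersection numbers. They rest on the Ptolemy inequality, which Hu and Jiang brought into the study of degree growth. The new ingredient is Proposition \ref{green}. It is an analogue for intersection numbers of the variation of constants formula for a linear system with an exponential dichotomy. Section \ref{proofs} contains the proofs of the results above and the examples showing their optimality. Formula \eqref{product} is used in the proofs.

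\section{Calculus on mixed degrees}\label{calculus}

For $t\ge0$ put $L_t:=(f^t)^*\omega_X$ and $H_t:=\pi^*(g^t)^*\omega_Y$. Let $\Cc$ be the set of non-zero finite combinations of these forms with non-negative coefficients. Let $\Cc_Y$ consist of the combinations which involve only the $H_t$. Any finitely many elements of $\Cc$ become smooth closed semi-positive forms on a compact K\"ahler modification $X'$ of $X$, obtained by resolving the graph of the maps involved.

A {\it product} is a wedge product of elements of $\Cc$, and its {\it degree} is the number of factors. We identify a product of degree $k$ with its integral over $X'$, which does not depend on $X'$. Looking at a generic point, we see that this number is positive if at most $l$ factors lie in $\Cc_Y$, and is zero otherwise. The constants implied in $\lesssim$ will depend neither on the time indices nor on the variable elements of $\Cc$.

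A product $\Xi$ of $l$ elements of $\Cc_Y$ is the pull-back of a form on $Y$, whose integral we denote by $\langle\Xi\rangle$. For a product $\Theta$ of degree $m$, put $[\Theta]:=\Theta H_0^l$. On a modification of $Y$, two smooth forms of top degree with the same integral are cohomologous. Therefore,
\begin{equation}\label{split}
\Theta\,\Xi=[\Theta]\,\langle\Xi\rangle.
\end{equation}

We thus have three intersection forms:
\begin{itemize}
\item the total one, of degree $k$, with the sequence $L_t$;
\item the base form $\langle\cdot\rangle$, of degree $l$, with the sequence $H_t$;
\item the fiber form $[\cdot]$, of degree $m$, with the sequence $L_t$.
\end{itemize}
To treat them together, we write $\{\cdot\}$ for the form, $e$ for its degree and $M_t$ for the sequence. Then $\lambda_p(n):=\{M_n^pM_0^{e-p}\}$ is $\lambda_p(f^n)$, $\lambda_p(g^n)$ or $\lambda_p(f^n|\pi)$, and $d_p$ denotes its growth rate. By \eqref{split}, each form is a constant times the total one with some factors held fixed. Increasing all time indices by $1$ multiplies the total and base forms by the topological degrees of $f$ and $g$. By \eqref{split}, it multiplies the fiber form by their quotient. In each case the factor is $d_e$, so
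\begin{equation}\label{shift}
\{M_u^pM_t^{e-p}\}=d_e^{\,t}\lambda_p(u-t)\qquad\text{for }t\le u.
\end{equation}

The first lemma is taken from \cite[Theorem 2.10]{HJ}. We recall the short argument.

\begin{lemma}[Ptolemy inequality]\label{ptolemy}
Let $A,B,C,D$ be nef classes on $X'$ and $\Omega$ a product of $k-2$ nef classes. Write $(AB)$ for $AB\Omega$. Then
$$\Big|\sqrt{(AB)(CD)}-\sqrt{(AD)(BC)}\Big|\le\sqrt{(AC)(BD)}.$$
\end{lemma}

\begin{proof}
By the mixed Hodge--Riemann relations \cite{DNHR} and continuity, the Gram matrix of $A,B,C,D$ has at most one positive eigenvalue. This remains true when its non-negative diagonal is replaced by zero. The new matrix has trace zero, so its determinant is $\le0$. If $x,y,z$ are the three square roots in the statement, this determinant equals $(z^2-(x+y)^2)(z^2-(x-y)^2)$. Hence $|x-y|\le z$.
\end{proof}

For a product $\Theta$ of degree $k-1$ with $B\Theta>0$, put $(A:B)_\Theta:=A\Theta/B\Theta$. The next lemma allows us to estimate this ratio on a more convenient product.

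\begin{lemma}\label{move}
Suppose that $\Theta'$ is obtained from $\Theta$ by replacing some factors equal to $A$ with arbitrary factors, and some other factors with $B$. Then
$$(A\Theta)(B\Theta')\le4^k(B\Theta)(A\Theta').$$
In particular, $(A:B)_\Theta\le4^k(A:B)_{\Theta'}$ when both ratios are defined. This holds for arbitrary nef classes on $X'$.
\end{lemma}

\begin{proof}
Adding a small K\"ahler class to every class and passing to the limit, we may assume that all classes are K\"ahler. Lemma \ref{ptolemy} with a repeated class gives $(AA)(BC)\le4(AB)(AC)$ and $(BB)(AC)\le4(AB)(BC)$. These inequalities read
$$(A:B)_{A\Omega}\le4(A:B)_{C\Omega}\qquad\text{and}\qquad(A:B)_{C\Omega}\le4(A:B)_{B\Omega}.$$
Perform the replacements one at a time.
\end{proof}

The following consequences are known. Part (ii) is the reverse Khovanskii--Teissier inequality \cite{HX,LX}. For (iii), compare \cite{DS,Xie}.

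\begin{lemma}\label{basic}
{\rm(i)} For every product $\Theta$ of degree $k-1$, we have $L_{t+1}\Theta\asymp L_t\Theta$ and $H_t\Theta\lesssim L_t\Theta$. For every product $\Xi$ of $l-1$ elements of $\Cc_Y$, we have $\langle H_{t+1}\Xi\rangle\asymp\langle H_t\Xi\rangle$.

{\rm(ii)} If $B\in\Cc$ and $\Xi,\Theta,\Omega$ are products of degrees $p$, $q$ and $k-p-q$, then
$$(B^{p+q}\Omega)(\Xi\Theta\Omega)\lesssim(\Xi B^q\Omega)(B^p\Theta\Omega).$$

{\rm(iii)} For each of the three forms, $\lambda_p(n+n')\lesssim\lambda_p(n)\lambda_p(n')$ and $\lambda_p(n)\gtrsim d_p^n$. Moreover, for $t_1\ge\dots\ge t_e\ge t_{e+1}=0$,
$$\{M_{t_1}\cdots M_{t_e}\}\lesssim\prod_{i=1}^e\lambda_i(t_i-t_{i+1}).$$
\end{lemma}

\begin{proof}
(i) To bound $A\Theta$ by $B\Theta$, apply Lemma \ref{move} with $\Theta'=B^{k-1}$. For the pairs $A,B$ in question, $(A:B)_{\Theta'}$ does not depend on $t$. For the last assertion, take $\Theta=\Xi L_0^m$ and replace only the factors of $\Xi$.

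(ii) We may again assume that the classes are K\"ahler. Write $\Xi=A_1\cdots A_p$. Then $\Xi\Theta\Omega/B^p\Theta\Omega$ is the product over $i$ of the ratios $(A_i:B)$ taken on $A_1\cdots A_{i-1}B^{p-i}\Theta\Omega$. Replace $\Theta$ with $B^q$ in each of them.

(iii) The first inequality follows from (ii) with $B=M_n$, and the second from Fekete's lemma. By (ii) with $B=M_{t_{i+1}}$ and \eqref{shift},
$$\{M_{t_i}^iM_{t_{i+1}}\cdots M_{t_e}\}\lesssim\lambda_i(t_i-t_{i+1})\,\{M_{t_{i+1}}^{i+1}M_{t_{i+2}}\cdots M_{t_e}\}.$$
Apply this for $i=1,\dots,e-1$.
\end{proof}

Expanding $\{(\sum_{t\le n}\rho^{-t}M_t)^e\}$ and using (iii), we see that its growth rate is at most $\max_p\rho^{-p}d_p$. The terms $\rho^{-np}\lambda_p(n)$ give the reverse inequality. This justifies the claim made before Theorem \ref{volume}.

The next proposition is the theorem of Hu \cite{Hu} quoted above. We also need it for the relative degrees, which are not the degrees of a self-map. His proof applies to them, and we include it.

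\begin{proposition}\label{hu}
For each of the three forms, let $[p_0,p_1]$ be a maximal interval on which $\log d_p$ is affine. Then $\lambda_p(n)\lesssim(n+1)^{2(p-p_0)(p_1-p)}d_p^n$ for $p_0\le p\le p_1$.
\end{proposition}

\begin{proof}
Put $u_p(n):=\log(\lambda_p(n)/d_p^n)$, which is $o(n)$, and $u_p''(n):=u_p(n+1)-2u_p(n)+u_p(n-1)$. For $0<p<e$ and $n\ge1$, \eqref{shift} gives
$$\exp u_p''(n)=\frac{\{M_{n+1}^pM_0^{e-p}\}\{M_n^pM_1^{e-p}\}}{\{M_n^pM_0^{e-p}\}\{M_{n+1}^pM_1^{e-p}\}}.$$
Changing one factor at a time, we write this as a product of $p(e-p)$ cross-ratios
$$\frac{\{M_{n+1}M_0\Omega\}\{M_nM_1\Omega\}}{\{M_nM_0\Omega\}\{M_{n+1}M_1\Omega\}}.$$
Here $\Omega$ has $p-1$ factors among $M_n,M_{n+1}$ and $e-p-1$ factors among $M_0,M_1$. By Lemma \ref{basic}(i), each of the four terms is $\asymp\lambda_p(n)$, while $\{M_nM_{n+1}\Omega\}\asymp\lambda_{p+1}(n)$ and $\{M_0M_1\Omega\}\asymp\lambda_{p-1}(n)$. So Lemma \ref{ptolemy} gives a constant $K\ge1$ such that
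\begin{equation}\label{toda}
|u_p''(n)|\le K^2\sqrt{\lambda_{p-1}(n)\lambda_{p+1}(n)}\,/\lambda_p(n).
\end{equation}

If $d_{p-1}d_{p+1}<d_p^2$, the right hand side decays exponentially. The increments of $u_p$ then converge exponentially fast, and their limit is $0$ because $u_p=o(n)$. Hence $u_p$ is bounded. Since $u_0$ and $u_e$ are constant, this settles the cases $p=p_0,p_1$.

Put $\psi_p:=2(p-p_0)(p_1-p)$. For $\epsilon>0$, the function
$$u_p(n)-\psi_p\log\big(K(n+1)\big)-\epsilon n$$
attains its maximum over $p_0\le p\le p_1$, $n\ge0$. Suppose that this happens at a point with $p_0<p<p_1$ and $n\ge1$. Comparison with $p\pm1$ gives $u_{p-1}+u_{p+1}-2u_p\le-4\log(K(n+1))$ there. So $|u_p''(n)|\le(n+1)^{-2}$ by \eqref{toda}. Comparison with $n\pm1$ gives
$$u_p''(n)\le\psi_p\log\big(1-(n+1)^{-2}\big)\le-2(n+1)^{-2},$$
a contradiction. The maximum is thus attained where $n=0$ or $p\in\{p_0,p_1\}$, and is bounded independently of $\epsilon$. Let $\epsilon\to0$.
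\end{proof}

From now on, fix $\rho>0$. Put
$$a':=a+m_\rho,\qquad b':=b+l_\rho,\qquad P:=a+b,\qquad P':=a'+b'.$$
By \eqref{product}, $f$ has exactly $P$ multipliers $>\rho$ and $P'$ multipliers $\ge\rho$. Each of these six indices is an endpoint of a maximal affine interval for the corresponding form. So for $(\alpha,\beta)=(a,b)$ or $(a',b')$, Proposition \ref{hu}, Lemma \ref{basic}(iii) and \eqref{split} give
\begin{equation}\label{break}
\begin{gathered}
\lambda_\alpha(f^n|\pi)\asymp d_\alpha(f|\pi)^n,\qquad\lambda_\beta(g^n)\asymp d_\beta(g)^n,\\
L_n^\alpha H_n^\beta L_0^{m-\alpha}H_0^{l-\beta}\asymp\lambda_{\alpha+\beta}(f^n)\asymp d_{\alpha+\beta}(f)^n.
\end{gathered}
\end{equation}

We come to the main estimate. Let $\Omega$ be any product of $l-1$ elements of $\Cc_Y$. One can think of it as a curve in the base. For a product $\Theta$ of $m$ forms $L_i$, define
$$\eta_t:=\langle H_t\Omega\rangle,\qquad h_t(\Theta):=\frac{L_t\Theta\Omega}{[\Theta]},\qquad R(t,n):=h_t(L_n^aL_t^{m-a})\quad(t\le n).$$
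The number $h_t(\Theta)$ plays the role of the height, at time $t$, of a multisection over that curve. If $a<m$, put $\sigma(s):=\lambda_{a+1}(f^s|\pi)/d_a(f|\pi)^s$. If $a=m$, put $\sigma(0):=1$ and $\sigma(s):=0$ for $s\ge1$.

\begin{proposition}\label{green}
There is $\theta>\rho$ such that, uniformly in $\Omega$ and in $0\le t\le n$,
\begin{align}
h_t(L_n^aL_0^{m-a})^{1/2}&\lesssim\sum_{i=0}^t\sigma(t-i)^{1/2}R(i,n)^{1/2},\label{forward}\\
R(t,n)&\lesssim\sum_{u=t}^n\theta^{t-u}\eta_u.\label{backward}
\end{align}
\end{proposition}

\begin{proof}
In this proof, $\lambda_q$ and $d_q$ refer to the fiber form. Put $\Theta_i:=L_n^aL_i^{m-a}$.

We first prove \eqref{forward}, which is trivial if $a=m$. Assume $a<m$ and let $i<t$. We pass from $\Theta_i$ to $\Theta_{i+1}$ in $m-a$ steps of the form $L_i\Theta\to L_{i+1}\Theta$. Here $\Theta$ is the product of $L_n^a$ and of $m-a-1$ factors among $L_i,L_{i+1}$. Apply Lemma \ref{ptolemy} to $L_i,L_t,L_{i+1},H_0$, with the remaining factors $\Theta\Omega$. By \eqref{split}, $AH_0\Theta\Omega=\eta_0[A\Theta]$ for all $A$. After division by $(\eta_0[L_i\Theta][L_{i+1}\Theta])^{1/2}$, we get
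$$\big|h_t(L_i\Theta)^{1/2}-h_t(L_{i+1}\Theta)^{1/2}\big|^2
\le\frac{(L_iL_{i+1}\Theta\Omega)\,[L_t\Theta]}{[L_i\Theta]\,[L_{i+1}\Theta]}
\lesssim R(i,n)\,\frac{[L_n^aL_tL_i^{m-a-1}]}{[\Theta_i]},$$
where the last step uses Lemma \ref{basic}(i). By Lemma \ref{basic}(iii), \eqref{shift} and \eqref{break}, the last fraction is
$$\lesssim\frac{\lambda_a(n-t)\,\lambda_{a+1}(t-i)}{\lambda_a(n-i)}\lesssim\sigma(t-i).$$
These are bounds for differences, so no constant accumulates when we add them. Summing over all steps from $\Theta_0$ to $\Theta_t$ and using $h_t(\Theta_t)=R(t,n)$, we obtain \eqref{forward}.

We now prove \eqref{backward}. Lemma \ref{move} bounds $(L_t:H_t)_{L_t^m\Omega}$ by a constant times $(L_t:H_t)_{L_t^mH_t^{l-1}}$, which does not depend on $t$. By \eqref{split}, this means that $R(t,t)\lesssim\eta_t$. If $a=0$, then $R(t,n)=R(t,t)$ and we are done. Assume $a\ge1$. By Lemma \ref{basic}(i), for each $N$ there is a constant $C_N$ such that
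\begin{equation}\label{short}
R(t,u)\le C_N\eta_t\qquad\text{for }0\le u-t\le N.
\end{equation}

Suppose that $u:=t+N\le n$. Put $T:=R(u,n)>0$ and $B:=L_u+TH_0/\eta_0$. Since $H_0^2\Omega=0$, we have
\begin{align*}
B^{m+1}\Omega&\ge T[L_u^m],\\
L_n^aB^{m+1-a}\Omega&=(m+2-a)\,T\,[L_n^aL_u^{m-a}],\\
B^aL_t^{m+1-a}\Omega&=R(t,u)\,[L_u^aL_t^{m-a}]+aT\,[L_u^{a-1}L_t^{m+1-a}].
\end{align*}
Apply Lemma \ref{basic}(ii) to this $B$ and to the products $L_n^a$, $L_t^{m+1-a}$, $\Omega$. Using \eqref{shift} and cancelling $T$ and the powers of $d_m$, we find
$$R(t,n)\,\lambda_a(n-t)\lesssim\lambda_a(n-u)\big(R(t,u)\lambda_a(N)+R(u,n)\lambda_{a-1}(N)\big).$$
By \eqref{break}, there is thus a constant $C$, independent of $N$, such that
$$R(t,n)\le C\,R(t,u)+C\,d_a^{-N}\lambda_{a-1}(N)\,R(u,n).$$

By the definition of $a$, we can choose $\theta$ with $\rho<\theta<d_a/d_{a-1}$. Fix $N\ge1$ so large that $Cd_a^{-N}\lambda_{a-1}(N)\le\theta^{-N}$. Then
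$$R(t,n)\le CC_N\eta_t+\theta^{-N}R(t+N,n).$$
Iterate this inequality, and apply \eqref{short} to the last term. This gives \eqref{backward}.
\end{proof}

\section{Proof of the main results}\label{proofs}

The plan is the same for both theorems. We exchange $l$ factors of a product for forms coming from the base, one at a time. Lemma \ref{move} reduces the cost of each exchange to a ratio controlled by \eqref{break} or by Proposition \ref{green}. All the denominators below contain at most $l$ factors from $\Cc_Y$, so they are positive. The optimality statements are proved at the end.

\medskip
\noindent{\bf Proof of Theorem \ref{volume}.}
Put $S:=\sum_{t=0}^n\rho^{-t}L_t$ and $\Sigma:=\sum_{t=0}^n\rho^{-t}H_t$. We have $V_n(f,\rho)=S^k$, and \eqref{split} gives $V_n(g,\rho)V_n(f|\pi,\rho)=S^m\Sigma^l$. The lower bound follows from Lemma \ref{basic}(i). For the upper bound, put $c:=l-b'$ and
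$$E_n:=\Big(\sum_{s=0}^n\big(\rho^{-s}\sigma(s)\big)^{1/2}\Big)^2.$$

{\it Step 1: $S^k\lesssim S^{k-b}(\rho^{-n}H_n)^b$.}
Let $0\le i<b$. By Lemma \ref{move}, the ratio $(S:H_n)$ on $S^{k-1-i}H_n^i$ is at most a constant times the same ratio on
$$\Theta':=L_n^aH_n^{b-1}L_0^{k-P}.$$
By Lemma \ref{basic}(i) and \eqref{break}, $H_n\Theta'\gtrsim d_P(f)^n$. By Lemma \ref{basic}(i) and (iii),
$$S\Theta'\lesssim\sum_{t=0}^n\rho^{-t}L_n^{P-1}L_tL_0^{k-P}
\lesssim\sum_{t=0}^n\rho^{-t}\lambda_{P-1}(f^{n-t})\,d_P(f)^t\lesssim\rho^{-n}d_P(f)^n,$$
because $\rho\,d_{P-1}(f)<d_P(f)$. So each of the $b$ ratios is $\lesssim\rho^{-n}$.

{\it Step 2: $S^{k-b}H_n^b\lesssim S^{k-b-c}H_n^bH_0^c$.}
Let $0\le i<c$. The ratio $(S:H_0)$ on $S^{k-b-1-i}H_n^bH_0^i$ is at most a constant times the same ratio on
$$\Theta':=L_n^{P'-b}H_n^bL_0^{m-a'}H_0^{c-1}.$$
As before, $H_0\Theta'\gtrsim d_{P'}(f)^n$, and
$$S\Theta'\lesssim\sum_{t=0}^n\rho^{-t}L_n^{P'}L_tL_0^{k-P'-1}
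\lesssim\sum_{t=0}^n\rho^{-t}d_{P'}(f)^{n-t}\lambda_{P'+1}(f^t)\lesssim d_{P'}(f)^n,$$
because $d_{P'+1}(f)<\rho\,d_{P'}(f)$. So each of the $c$ ratios is bounded.

{\it Step 3: $S^{m+l_\rho}H_n^bH_0^c\lesssim E_n^{l_\rho}\,S^m\Sigma^{l_\rho}H_n^bH_0^c$.}
Let $0\le i<l_\rho$. The ratio $(S:\Sigma)$ on $S^{m+l_\rho-1-i}\Sigma^iH_n^bH_0^c$ is at most a constant times the same ratio on $\Theta_0\Omega$, where
$$\Theta_0:=L_n^aL_0^{m-a},\qquad\Omega:=\Sigma^{l_\rho-1}H_n^bH_0^c.$$
In the notation of Proposition \ref{green},
$$(S:\Sigma)_{\Theta_0\Omega}=\frac{\sum_{t=0}^n\rho^{-t}h_t(\Theta_0)}{\sum_{t=0}^n\rho^{-t}\eta_t}.$$
Multiply \eqref{forward} by $\rho^{-t/2}$ and apply Young's inequality $\|x*y\|_2\le\|x\|_1\|y\|_2$. Then use \eqref{backward} and $\theta>\rho$. We obtain
$$\sum_{t=0}^n\rho^{-t}h_t(\Theta_0)\lesssim E_n\sum_{t=0}^n\rho^{-t}R(t,n)\lesssim E_n\sum_{u=0}^n\rho^{-u}\eta_u.$$
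So each of the $l_\rho$ ratios is $\lesssim E_n$.

\smallskip
Since $k-b-c=m+l_\rho$, and since $\rho^{-n}H_n$ and $H_0$ are terms of $\Sigma$, the three steps give $S^k\lesssim E_n^{l_\rho}S^m\Sigma^l$. If $m_\rho=0$, then $\rho^{-s}\sigma(s)$ decays exponentially and $E_n$ is bounded. If $m_\rho\ge1$, then $\rho^{-s}\sigma(s)=\hl_{a+1}(f^s|\pi)$. This is $\lesssim(s+1)^{2(m_\rho-1)}$ by Proposition \ref{hu}, so $E_n\lesssim n^{2m_\rho}$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{degree}.}
Here $P<p\le P'$. The sequences $\rho^{-j}d_j(g)$ and $\rho^{-q}d_q(f|\pi)$ are maximal exactly on $[b,b']$ and $[a,a']$. Hence
$$j_0=\max\{b,p-a'\},\qquad j_1=\min\{b',p-a\}.$$
Put $q_0:=p-j_1$, so that $a\le q_0\le a'$ and $d_p(f)=\rho^rd_{j_0}(g)d_{q_0}(f|\pi)$. The lower bound follows from Lemma \ref{basic}(i), since
$$\lambda_j(g^n)\lambda_{p-j}(f^n|\pi)=L_n^{p-j}H_n^jL_0^{m-p+j}H_0^{l-j}.$$
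We prove the upper bound.

{\it Step 1: $L_n^pL_0^{k-p}\lesssim L_n^{p-j_0}H_n^{j_0}L_0^{k-p}$.}
Take $(\alpha,\beta):=(a,b)$ if $j_0=b$, and $(\alpha,\beta):=(a',b')$ otherwise. In both cases $\alpha\le p-j_0$ and $\beta\ge j_0$. For $0\le i<j_0$, put
$$\Theta:=L_n^{p-1-i}H_n^iL_0^{k-p},\qquad\Theta':=L_n^\alpha H_n^{\beta-1}L_0^{k-\alpha-\beta}.$$
Compared with $\Theta$, the product $\Theta'$ has no more factors $L_n$ and no fewer factors $H_n$. So it is obtained by replacing factors $L_n$ with $L_0$ or $H_n$, and factors $L_0$ with $H_n$. Lemma \ref{move} gives $(L_n:H_n)_\Theta\lesssim(L_n:H_n)_{\Theta'}$. The last ratio is bounded, by Lemma \ref{basic}(i) and \eqref{break}.

{\it Step 2: $L_n^{p-j_0}H_n^{j_0}L_0^{k-p}\lesssim L_n^{q_0+r}H_n^{j_0}L_0^{m-q_0}H_0^{l-j_1}$.}
Recall that $p-j_0=q_0+r$. For $0\le i<l-j_1$, we must bound the ratio $(L_0:H_0)$ on $L_n^{p-j_0}H_n^{j_0}L_0^{k-p-1-i}H_0^i$. Replacing factors $L_0$ with $H_0$, we first pass to
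$$L_n^{p-j_0}H_n^{j_0}L_0^{m-q_0}H_0^{l-j_1-1}.$$
If $j_1=b'$, we then replace $a'-q_0$ factors $L_0$ with $L_n$, and reach
$$\Theta':=L_n^{P'-j_0}H_n^{j_0}L_0^{m-a'}H_0^{l-b'-1}.$$
Otherwise $q_0=a$. We then replace $j_0-b$ factors $H_n$ and $p-j_0-a$ factors $L_n$ with $H_0$, and reach
$$\Theta':=L_n^aH_n^bL_0^{m-a}H_0^{l-b-1}.$$
All these replacements are allowed in Lemma \ref{move}. In both cases $(L_0:H_0)_{\Theta'}$ is bounded, by Lemma \ref{basic}(i) and \eqref{break}.

{\it Step 3: $L_n^{q_0+r}H_n^{j_0}L_0^{m-q_0}H_0^{l-j_1}\lesssim(\rho^nG_n)^r\,L_n^{q_0}H_n^{j_0}L_0^{m-q_0}H_0^{l-j_0}$.}
For $0\le i<r$, consider the ratio $(L_n:H_0)$ on $L_n^{q_0+i}H_n^{j_0}L_0^{m-q_0}H_0^{l-j_0-1-i}$. Replace $q_0-a$ factors $L_n$ with $L_0$. Replace $i$ other factors $L_n$ and $j_0-b$ factors $H_n$ with $H_0$. We reach $\Theta_0\Omega$, where
$$\Theta_0:=L_n^aL_0^{m-a},\qquad\Omega:=H_n^bH_0^{l-b-1}.$$
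By Lemma \ref{move}, our ratio is $\lesssim h_n(\Theta_0)/\eta_0$, and $\eta_0=\lambda_b(g^n)\asymp d_b(g)^n$. By Lemma \ref{basic}(iii), for $t\le u\le n$,
$$\eta_u\lesssim\lambda_b(g^{n-u})\lambda_{b+1}(g^u)\lesssim\eta_0\,\rho^u\,\hl_{b+1}(g^t)\,\hl_{b+1}(g^{u-t}).$$
The series $\sum_s(\rho/\theta)^s\hl_{b+1}(g^s)$ converges. So \eqref{backward} gives
$$R(t,n)\lesssim\eta_0\,\rho^t\,\hl_{b+1}(g^t).$$
As $\sigma(s)=\rho^s\hl_{a+1}(f^s|\pi)$, inequality \eqref{forward} at time $n$ yields $h_n(\Theta_0)\lesssim\eta_0\rho^nG_n$. This completes Step 3.

\smallskip
Together with \eqref{split}, the three steps give
$$\lambda_p(f^n)\lesssim(\rho^nG_n)^r\lambda_{j_0}(g^n)\lambda_{q_0}(f^n|\pi).$$
It remains to divide by $d_p(f)^n$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{first}.}
Take $p=1$, so that $a=b=0$. If $d_1(g)\ne d_1(f|\pi)$, then $r=0$. In this case $\lambda_1(f^n)^{1/2}$ is comparable to the first or the last term of the sum in the statement. Otherwise $r=1$, and Theorem \ref{degree} reads $\hl_1(f^n)\lesssim G_n$. This is the first inequality. It implies
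$$\hl_1(f^n)\lesssim n^2\,\max_{t\le n}\hl_1(g^t)\,\max_{t\le n}\hl_1(f^t|\pi),$$
whence the bound for $\ell(f)$. By Proposition \ref{hu}, the two maxima are $\lesssim n^{2(l-1)}$ and $\lesssim n^{2(m-1)}$ respectively. Using one or the other of these estimates gives the bound with exponent $2\min\{l,m\}$.

Finally, suppose that $\ell(f)=2(k-1)$. By Proposition \ref{hu}, all multipliers of $f$ are equal, so $d_1(g)=d_1(f|\pi)$. The inequalities
$$2(k-1)\le\ell(g)+\ell(f|\pi)+2\le2(l-1)+2(m-1)+2$$
must then be equalities.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{bounded}.}
Apply Theorem \ref{degree} and note that $G_n\lesssim n^2$.
\hfill$\square$

\medskip
\noindent{\bf Optimality.}
We use powers of an elliptic curve $E$, as in \cite{HJ,LOZ}. A non-singular integer matrix $A$ defines an endomorphism $f$ of $E^k$. For the standard flat metric,
$$\lambda_p(f^n)\asymp\|\wedge^pA^n\|^2,\qquad V_n(f,1)\asymp\det\sum_{t=0}^n(A^t)^{\top}A^t.$$
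If $A$ is block upper triangular, then $f$ preserves the projection onto the last $l$ coordinates. The quantities attached to $f|\pi$ and $g$ are then those of the two diagonal blocks.

Let $U_e$ be the upper triangular unipotent Jordan block of size $e$. Then $\|U_e^n\|\asymp n^{e-1}$. The $(i,j)$ entry of $\sum_{t\le n}(U_e^t)^\top U_e^t$ is asymptotic to
$$\frac{n^{i+j-1}}{(i-1)!\,(j-1)!\,(i+j-1)}.$$
Since the Hilbert matrix is invertible, the determinant of this sum is $\asymp n^{e^2}$.

(1) Let $l'\le l$ and $m'\le m$, and take $A=U_{l'+m'}\oplus2I$. Assign to the fiber the first $m'$ coordinates of the Jordan block and $m-m'$ of the other coordinates. For $\rho=1$ we have $l_\rho=l'$ and $m_\rho=m'$. The quotient in Theorem \ref{volume} is
$$\asymp n^{(l'+m')^2-l'^2-m'^2}=n^{2l'm'}.$$

(2) Let $A$ be the direct sum of $r$ copies of $U_{\alpha+\beta}$, with $\alpha,\beta\ge1$. Assign to the fiber the first $\alpha$ coordinates of each copy. For $p=r$ we have $J=[0,r]$ and
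$$\lambda_1(f^n|\pi)\asymp n^{2(\alpha-1)},\qquad\lambda_1(g^n)\asymp n^{2(\beta-1)},\qquad G_n\asymp n^{2(\alpha+\beta-1)}.$$
Since $\lambda_r(f^n)\asymp n^{2r(\alpha+\beta-1)}$, the upper bound in Theorem \ref{degree} is attained. The case $r=1$ shows that the bounds in Corollary \ref{first} are optimal.

(3) Let $A$ be the direct sum of $\min\{l,m\}$ copies of $U_2$ and of an identity matrix. Assign to the fiber the first coordinate of each copy, and enough of the remaining coordinates to reach dimension $m$. Both diagonal blocks are the identity, and $r=\min\{p,k-p,l,m\}$. The matrix $A^n$ has $\min\{l,m\}$ singular values $\asymp n$, as many which are $\asymp n^{-1}$, and the others equal $1$. So $\lambda_p(f^n)\asymp n^{2r}$, and Corollary \ref{bounded} is optimal.
\hfill$\square$

\medskip
We close with the question mentioned in the introduction. Let $\kappa$ be the infimum of the exponents, depending only on $k,l,p$, for which one always has
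$$\hl_p(f^n)\lesssim n^\kappa\,\max_{t\le n}\,\max_{j\in J}\,\hl_j(g^t)\hl_{p-j}(f^t|\pi).$$
For $A=U_k$ one has $\lambda_p(f^n)\asymp n^{2p(k-p)}$, see \cite{HJ}. Therefore,
$$\kappa\ge2\min_{0\le j\le l,\ 0\le p-j\le m}\big(j(m-p+j)+(p-j)(l-j)\big).$$
Theorem \ref{degree} and Corollary \ref{first} give equality for $p=1$. We expect equality for all $p$, but we have not proved it.

\end{document}
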